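\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,mathtools,bm}
\usepackage[T1]{fontenc}
\usepackage[margin=24truemm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\mes}{\mathcal{E}}
\newcommand{\mesadm}{\mathcal{E}^{\mathrm{adm}}}
\newcommand{\ha}{\mathfrak{H}^{\geq2}}
\newcommand{\qmzv}{\mathsf{qMZV}}
\newcommand{\gr}{\operatorname{gr}^W}
\newcommand{\kk}{{\bm{k}}}
\newcommand{\ff}{{\bm{f}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
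\newcommand{\half}{\tfrac12}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The $\mathfrak{sl}_2$-theorem for multiple Eisenstein series]
{A short proof of the $\mathfrak{sl}_2$-theorem for multiple Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bachmann and Kanno that multiple Eisenstein series span an $\sltwo$-algebra, which is graded by weight and isomorphic to the associated graded of Okounkov's algebra of multiple $q$-zeta values. Their comparison of lattice orders is replaced by a telescoping matrix product and the Schwarz lemma. Closure under differentiation is deduced from the addition formula for the cotangent, and formal multiple Eisenstein series are not needed.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a short proof of the two main theorems of Bachmann and Kanno \cite{BKa}, the first of which settled a conjecture of Bachmann and van Ittersum \cite{BIM}. They concern the multiple Eisenstein series of Gangl, Kaneko and Zagier \cite{GKZ}, which are lattice analogues of the multiple zeta values $\zeta(k_1,\dots,k_r)=\sum_{n_1>\dots>n_r>0}n_1^{-k_1}\cdots n_r^{-k_r}$.

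By an \emph{index} we mean a tuple $\kk=(k_1,\dots,k_r)$ of integers $k_i\geq2$. It has \emph{weight} $k_1+\dots+k_r$, and every series attached to the empty index is $1$. For $\tau$ in the upper half-plane $\HH$, write $a\tau+b\succ a'\tau+b'$ if $(a,b)\in\ZZ^2$ is lexicographically larger than $(a',b')$. With $\ZZ_M=\{m\in\ZZ\mid |m|<M\}$, the \emph{multiple Eisenstein series} of index $\kk$ is
\begin{equation}\label{eq:def-G}
G_\kk(\tau)\coloneqq\lim_{M\to\infty}\lim_{M'\to\infty}
\sum_{\substack{\lambda_1\succ\dots\succ\lambda_r\succ0\\ \lambda_i\in\ZZ_M\tau+\ZZ_{M'}}}
\frac1{\lambda_1^{k_1}\cdots\lambda_r^{k_r}}\,.
\end{equation}
Let $\mes_k$ and $\mes_k^\CC$ be the spaces of functions spanned over $\QQ$ and over $\CC$ by the $G_\kk$ of weight $k$, and put $\mes=\sum_k\mes_k$ and $\mes^\CC=\sum_k\mes_k^\CC$. Multiplying out the finite sums in \eqref{eq:def-G} shows that $\mes_k\mes_\ell\subset\mes_{k+\ell}$. We write $\mesadm$ for the $\QQ$-span of $1$ and the $G_\kk$ with $k_1\geq3$.

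\begin{mainthm}[\cite{BKa}]\label{thm:A}\leavevmode
\begin{enumerate}[(i)]
\item There are derivations $W$, $D$, $\delta$ of $\mes$ such that $W$ is multiplication by $k$ on $\mes_k$,
\[
D=2\pi i\frac{d}{d\tau},\qquad\text{and}\qquad
\delta G_{k_1,\dots,k_r}=
\begin{cases}-\half G_{k_2,\dots,k_r},&k_1=2,\\0,&k_1>2.\end{cases}
\]
\item They make $\mes$ an $\sltwo$-algebra, that is, $[W,D]=2D$, $[W,\delta]=-2\delta$ and $[\delta,D]=W$.
\item The algebra $\mes$ is the polynomial ring in $G_2$ over $\mesadm$, and $\delta=-\half\,\partial/\partial G_2$.
\end{enumerate}
\end{mainthm}

The second theorem relates $\mes$ to the $q$-series
\[
g_\kk\coloneqq\sum_{\substack{m_1>\dots>m_r>0\\ d_1,\dots,d_r>0}}\ \prod_{i=1}^r\frac{d_i^{k_i-1}}{(k_i-1)!}\,q^{m_id_i}
\qquad(q=e^{2\pi i\tau})
\]
of Bachmann and K\"uhn \cite{BK1}. Their $\QQ$-span is Okounkov's algebra $\qmzv$ (see \cite{O,BK2}). It is filtered by the spaces $V_k$ spanned by the $g_\kk$ of weight at most $k$, where $V_k=0$ for $k<0$. We put $\gr_k\qmzv=V_k/V_{k-1}$ and $\gr\qmzv=\bigoplus_k\gr_k\qmzv$.

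\begin{mainthm}[\cite{BKa}]\label{thm:B}\leavevmode
\begin{enumerate}[(i)]
\item We have $\mes^\CC=\bigoplus_{k\geq0}\mes_k^\CC$, and hence $\mes=\bigoplus_{k\geq0}\mes_k$.
\item Sending $G_\kk$ to the class of $g_\kk$ defines isomorphisms $\Phi_k:\mes_k\to\gr_k\qmzv$, which together form an isomorphism of graded $\QQ$-algebras $\Phi:\mes\to\gr\qmzv$. The natural map $\mes\otimes_\QQ\CC\to\mes^\CC$ is also an isomorphism.
\end{enumerate}
\end{mainthm}

The guiding idea of \cite{BKa}, which we keep, is to evaluate at $\tau_N=1/(N-\tau)$ and to read off the grading and $\delta$ from the first two terms as $N\to\infty$. In \cite{BKa} this substitution changes the order of the lattice, and the effect of the change is bounded in a series of ten lemmas. The statements about $D$ are imported. They rest on the $\sltwo$-action on formal multiple Eisenstein series \cite{BIM} and on the realization and derivative formula of \cite{BKM}, which uses the Drop1 operator of \cite{HMSW}. More recently, Yu \cite[Theorem~1.5]{Yu} found an exact transformation law, and Kina \cite[Section~2.2]{Ki} deduced the grading, the transcendence of $G_2$ and a sharper error term from a law of this type. That route also requires a comparison of lattice orders, with a separate cancellation argument for the entries $k_i=2$.

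Our proof differs in three places.
\begin{enumerate}[(1)]
\item We evaluate $g_\kk$ at $\tau_N$ instead of $G_\kk$. Its summands have period $N-\tau$, and reduction modulo this period maps the positive integers into $\ZZ\tau+\ZZ$ \emph{in increasing order}. So only the order $\succ$ occurs. We write both series as matrix products, and insert telescoping factors which make each matrix $1+O(|\lambda|^{-4})$. The products can then be compared factor by factor, using a single lemma. The operator $\delta$ is the boundary term of the telescoping.
\item The relation $[\delta,D]=W$ is obtained by differentiating the resulting expansion.
\item The inclusion $D\mes\subset\mes$ is reduced to the closure of $\qmzv$ under $q\,d/dq$. This closure was conjectured in \cite{O} and first proved in \cite{BKM}, and we reprove it by two inductions on finite sums.
\end{enumerate}
Apart from basic complex analysis and the classical expansions of the cotangent, everything we use is proved below. We do not recover the explicit derivative formula of \cite{BKM} or any statement about the formal algebra, which are not part of the two theorems.

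Section~\ref{sec:words} collects the standard facts we need, and Section~\ref{sec:estimate} states the main estimate. From it we derive Main Theorem~\ref{thm:B} in Section~\ref{sec:grading} and Main Theorem~\ref{thm:A} in Section~\ref{sec:sl2}. The estimate is proved in Section~\ref{sec:proof}, and the closure of $\qmzv$ in Section~\ref{sec:closure}. A reader who is willing to quote \cite{BKM}, as is done in \cite{BKa}, can omit the last section.

\section{Words and Fourier expansions}\label{sec:words}

In this section, we fix the notation and recall two known lemmas with their proofs. Let $\ha=\QQ\langle z_2,z_3,\dots\rangle$. We identify an index with the word $z_{k_1}\cdots z_{k_r}$, write $\ha_k$ for the span of the words of weight $k$, and extend $G$ and $g$ linearly to $\ha$. Then $G(u)G(v)=G(u\ast v)$ for the harmonic product, which has unit $1$ and satisfies
\[
z_ku\ast z_\ell v=z_k(u\ast z_\ell v)+z_\ell(z_ku\ast v)+z_{k+\ell}(u\ast v)\,.
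\]
A word is \emph{admissible} if it does not begin with $z_2$. Let $\bar\delta$ be the linear map on $\ha$ which kills the admissible words and sends $z_2v$ to $-\half v$.

\begin{lem}\label{lem:generate}
The space $\mesadm$ is a subalgebra of $\mes$, and $G_2$ generates $\mes$ over it.
\end{lem}

\begin{proof}
A harmonic product of admissible words contains only admissible words. If $v$ is admissible and $m\geq1$, then $z_2\ast z_2^{m-1}v-mz_2^mv$ contains only words with fewer than $m$ leading letters $z_2$. Induction on $m$ gives $G(z_2^mv)\in\mesadm[G_2]$.
\end{proof}

Put $\Psi_1(u)=\pi\cot\pi u$ and $\Psi_j(u)=\sum_{n\in\ZZ}(u+n)^{-j}$ for $j\geq2$. We have
\begin{equation}\label{eq:Psi}
\Psi_j'=-j\Psi_{j+1},\qquad \Psi_1\Psi_2=\Psi_3,\qquad \Psi_1(u)\to\mp\pi i\quad(\Im u\to\pm\infty)\,.
\end{equation}
For $j\geq2$ the function $\Psi_j$ decays exponentially as $|\Im u|\to\infty$, and on $\HH$ it is given by the Lipschitz formula $\Psi_j(u)=\frac{(-2\pi i)^j}{(j-1)!}\sum_{d>0}d^{j-1}e^{2\pi idu}$. Setting $\hat g(w)=(-2\pi i)^kg(w)$ for $w\in\ha_k$, we get
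\begin{equation}\label{eq:ghat}
\hat g_\kk(\tau)=\sum_{m_1>\dots>m_r>0}\Psi_{k_1}(m_1\tau)\cdots\Psi_{k_r}(m_r\tau)\,.
\end{equation}
Let $V_k^\CC$ be the complex span of $V_k$. The next lemma is a weak form of the Fourier expansion in \cite{GKZ,Ba,BT}. The first step of its proof is Bouillot's reduction of multitangent functions \cite{Bo}.

\begin{lem}\label{lem:Fourier}
For $w\in\ha_k$ we have $G(w)-\hat g(w)\in V_{k-2}^\CC$.
\end{lem}

\begin{proof}
For a nonempty index $\kk$, let $\Psi_\kk(u)=\sum_{n_1>\dots>n_r}\prod_i(u+n_i)^{-k_i}$, with $n_i\in\ZZ$. This function is $1$-periodic and tends to $0$ as $|\Im u|\to\infty$. Its poles lie in $\ZZ$ and have order at most $p=\max_ik_i$. By Liouville's theorem, $\Psi_\kk=c_0+c_1\Psi_1+\dots+c_p\Psi_p$ with $c_j\in\CC$, and the limits $\Im u\to\pm\infty$ give $c_0=c_1=0$. If $r\geq2$, then $p$ is at most the weight of $\kk$ minus $2$.

Grouping the points in \eqref{eq:def-G} according to their rows $m\tau+\ZZ$ gives
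\[
G_\kk(\tau)=\sum_{\kk=(\kk_1,\dots,\kk_s,\bm l)}\zeta(\bm l)\sum_{m_1>\dots>m_s>0}\Psi_{\kk_1}(m_1\tau)\cdots\Psi_{\kk_s}(m_s\tau)\,,
\]
where $s\geq0$, the blocks $\kk_i$ are nonempty, and $\bm l$ may be empty. The term with $s=r$ is $\hat g_\kk$. In every other term, $\bm l$ is nonempty or some block has at least two entries. Such a term lies in $V_{k-2}^\CC$ by the first paragraph and \eqref{eq:ghat}.
\end{proof}

\section{Folding the integers into the lattice and the main estimate}\label{sec:estimate}

In this section, we describe the behaviour of $\hat g$ at the points $\tau_N=1/(N-\tau)\in\HH$, for integers $N\to\infty$. For a function $F$ on $\HH$ we write
\[
(F|_k\gamma_N)(\tau)=\tau_N^k\,F(\tau_N)\,,
\]
which is the usual slash action of $\gamma_N=\left(\begin{smallmatrix}0&1\\-1&N\end{smallmatrix}\right)$. All limits and estimates in $N$ are uniform for $\tau$ in compact subsets of $\HH$.

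By \eqref{eq:ghat}, the series $\hat g_\kk(\tau_N)$ is built from the values of the functions $z\mapsto\Psi_j(\tau_Nz)$ at the positive integers. These functions have period $N-\tau$, so the following observation turns it into a lattice sum.

\begin{lem}\label{lem:fold}
Let $N>\Re\tau$. Reduction modulo $N-\tau$ gives an increasing bijection $m\mapsto\lambda_m$ from the positive integers to the set
\[
\Lambda_N\coloneqq\{\lambda\in\ZZ\tau+\ZZ\mid\lambda\succ0,\ -\half\leq\Re(\tau_N\lambda)<\half\}\,,
\]
ordered by $\succ$.
\end{lem}

\begin{proof}
Each lattice point is uniquely of the form $\lambda=m-a(N-\tau)$ with $m,a\in\ZZ$, and then $\Re(\tau_N\lambda)=m\Re\tau_N-a$. This lies in $[-\half,\half)$ exactly when $a$ equals $a_m=\lfloor m\Re\tau_N+\half\rfloor$. Put $\lambda_m=a_m\tau+m-a_mN$ for $m\in\ZZ$. Since $\Re\tau_N>0$, either $a_{m+1}>a_m$ or $\lambda_{m+1}=\lambda_m+1$. In both cases $\lambda_{m+1}\succ\lambda_m$. As $\lambda_0=0$, the claim follows.
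\end{proof}

The sets $\Lambda_N$ exhaust the positive lattice points, and $\tau_N^j\Psi_j(\tau_N\lambda)\to\lambda^{-j}$. This explains the leading term in our main estimate, which is proved in Section~\ref{sec:proof}.

\begin{thm}\label{thm:estimate}
For $w\in\ha_k$ we have
\[
\hat g(w)|_k\gamma_N=G(w)-2\pi i\,\tau_N\,G(\bar\delta w)+O(N^{-2}\log N)\,.
\]
\end{thm}

In particular, we recover the two-term expansion of \cite[Proposition~4.1]{BKa}.

\begin{cor}\label{cor:expansion}
For $f\in V_\ell^\CC$ we have $f|_k\gamma_N=O(N^{\ell-k})$, and for $w\in\ha_k$ we have
\begin{equation}\label{eq:expansion}
G(w)|_k\gamma_N=G(w)-2\pi i\,\tau_N\,G(\bar\delta w)+O(N^{-2}\log N)\,.
\end{equation}
\end{cor}

\begin{proof}
Since $\tau_N\sim1/N$, Theorem~\ref{thm:estimate} gives $f(\tau_N)=O(N^\ell)$. By Lemma~\ref{lem:Fourier}, replacing $\hat g(w)$ by $G(w)$ in the theorem therefore changes the left-hand side by $O(N^{-2})$.
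\end{proof}

\section{Consequences: the grading and the comparison with \texorpdfstring{$\qmzv$}{qMZV}}\label{sec:grading}

In this section, only the leading terms of these expansions are used. The passage from complex to rational coefficients follows \cite{HST,BKa}.

\begin{proof}[Proof of Main Theorem~\ref{thm:B}]
Lemma~\ref{lem:Fourier} gives $V_k^\CC=\mes_k^\CC+V_{k-1}^\CC$. By Corollary~\ref{cor:expansion}, the linear map $f\mapsto\lim_Nf|_k\gamma_N$ is the identity on the first summand and zero on the second. Hence
\begin{equation}\label{eq:split}
V_k^\CC=\mes_k^\CC\oplus V_{k-1}^\CC\,,
\end{equation}
and (i) follows by induction on $k$.

Elements of $\QQ[[q]]$ which are linearly independent over $\QQ$ remain so over $\CC$. Thus $V_k^\CC=V_k\otimes_\QQ\CC$, and \eqref{eq:split} yields an isomorphism
\[
\mes_k^\CC\longrightarrow V_k^\CC/V_{k-1}^\CC=\gr_k\qmzv\otimes_\QQ\CC,\qquad F\longmapsto(-2\pi i)^{-k}F\bmod V_{k-1}^\CC\,.
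\]
By Lemma~\ref{lem:Fourier} it sends $G_\kk$ to the class of $g_\kk$. So it restricts to an isomorphism $\Phi_k$ from $\mes_k$ onto $\gr_k\qmzv$, and a $\QQ$-basis of $\mes_k$ is a $\CC$-basis of $\mes_k^\CC$. With (i), this gives $\mes\otimes_\QQ\CC\cong\mes^\CC$. Finally, $\Phi$ is multiplicative because the rescaling $F\mapsto(-2\pi i)^{-k}F$ respects products of homogeneous elements.
\end{proof}

We will use the following criterion for membership in $\mes_k$.

\begin{cor}\label{cor:criterion}
Let $f\in\qmzv$ and $k\geq0$. If $(-2\pi i)^kf|_k\gamma_N$ converges to a function $F$ on $\HH$, then $F\in\mes_k$.
\end{cor}

\begin{proof}
Take the least $\ell\geq k$ with $f\in V_\ell$, and choose $v\in\ha_\ell$ with $f-g(v)\in V_{\ell-1}$. Theorem~\ref{thm:estimate} gives $(-2\pi i)^\ell f|_\ell\gamma_N\to G(v)$. If $\ell>k$, this limit is zero by hypothesis. Applying $\Phi_\ell$ then gives $f\in V_{\ell-1}$, contrary to the choice of $\ell$. So $\ell=k$ and $F=G(v)$.
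\end{proof}

\section{The three derivations and the \texorpdfstring{$\sltwo$}{sl2}-relations}\label{sec:sl2}

In this section, we prove Main Theorem~\ref{thm:A}. Besides the main estimate we need the following result of \cite{BKM}, for which Section~\ref{sec:closure} gives an independent proof.

\begin{prop}\label{prop:closure}
The operator $q\,d/dq$ maps $\qmzv$ to itself.
\end{prop}

\begin{proof}[Proof of Main Theorem~\ref{thm:A}]
(i) Since $\mes$ is a graded algebra, $W$ is a well-defined derivation. If $w\in\ha_k$ and $G(w)=0$, then dividing \eqref{eq:expansion} by $\tau_N$ and letting $N\to\infty$ gives $G(\bar\delta w)=0$. So $\delta$ is well defined on each $\mes_k$, and hence on $\mes$. We can now write \eqref{eq:expansion} as
\begin{equation}\label{eq:delta}
F|_k\gamma_N=F-2\pi i\,\tau_N\,\delta F+o(N^{-1})\qquad(F\in\mes_k)\,.
\end{equation}
Multiplying two such expansions shows that $\delta$ is a derivation.

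Since $d\tau_N/d\tau=\tau_N^2$, every holomorphic function $F$ on $\HH$ satisfies
\begin{equation}\label{eq:chain}
D(F|_k\gamma_N)=(DF)|_{k+2}\gamma_N+2\pi ik\,\tau_N\,F|_k\gamma_N\,.
\end{equation}
Take $F=\hat g(w)$ with $w\in\ha_k$. Locally uniform limits of holomorphic functions may be differentiated, so Theorem~\ref{thm:estimate} and \eqref{eq:chain} give $(DF)|_{k+2}\gamma_N\to DG(w)$. Here $DF=(-2\pi i)^{k+2}q\frac{d}{dq}g(w)$. Proposition~\ref{prop:closure} and Corollary~\ref{cor:criterion} now show that $DG(w)\in\mes_{k+2}$. Thus $D$ is a derivation of $\mes$.

(ii) The first two relations express that $D\mes_k\subset\mes_{k+2}$ and $\delta\mes_k\subset\mes_{k-2}$. For the third, let $F\in\mes_k$ and insert the expansions \eqref{eq:delta} of $F$ and $DF$ into \eqref{eq:chain}. By Cauchy's estimate, the error term is still $o(N^{-1})$ after differentiation. We obtain
\[
DF-2\pi i\,\tau_N\,D\delta F=DF-2\pi i\,\tau_N\,\delta DF+2\pi ik\,\tau_NF+o(N^{-1})\,,
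\]
and therefore $\delta DF-D\delta F=kF$.

(iii) The derivation $\delta$ kills $\mesadm$ and sends $G_2$ to $-\half$. Hence $\delta P(G_2)=-\half P'(G_2)$ for every polynomial $P$ over $\mesadm$. If $P$ has degree $d$ and leading coefficient $b\neq0$, then $\delta^dP(G_2)=(-\half)^dd!\,b\neq0$, so $P(G_2)\neq0$. Together with Lemma~\ref{lem:generate}, this proves (iii).
\end{proof}

\section{Proof of the main estimate}\label{sec:proof}

In this section, we prove Theorem~\ref{thm:estimate}, independently of Sections~\ref{sec:grading} and~\ref{sec:sl2}. It suffices to treat a word $w=z_{k_1}\cdots z_{k_r}$ of weight $k$ with $r\geq1$. Implied constants may depend on $w$.

We use matrices with rows and columns numbered $0,\dots,r$, and the operator norm. Let $(B_\lambda)$ be a family of upper unitriangular matrices, indexed by a totally ordered set, with $\sum\|B_\lambda-1\|\leq C$. Its product, with larger indices on the left, is the absolutely convergent sum
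\[
\prod_\lambda B_\lambda=\sum_{s=0}^r\ \sum_{\lambda_1\succ\dots\succ\lambda_s}(B_{\lambda_1}-1)\cdots(B_{\lambda_s}-1)\,.
\]
For two such families, exchanging one factor at a time in this sum gives
\begin{equation}\label{eq:Lipschitz}
\Big\|\prod_\lambda B_\lambda-\prod_\lambda\widetilde B_\lambda\Big\|\ll_C\sum_\lambda\|B_\lambda-\widetilde B_\lambda\|\,.
\end{equation}

\subsection{The telescoping factors}

For a complex parameter $h$, put $\phi_j(z)=h^j\Psi_j(hz)$, which for $h=0$ is to be read as $z^{-j}$. The function $u^j\Psi_j(u)$ is even and holomorphic for $|u|<1$, with value $1$ at $u=0$. So for $z\neq0$, the value $\phi_j(z)$ is an even holomorphic function of $h$ on the disc $|hz|<1$. By \eqref{eq:Psi}, we have $\phi_j'=-j\phi_{j+1}$ and $\phi_1\phi_2=\phi_3$.

Let $X_j$ be the sum of the matrix units $E_{i-1,i}$ over all $i$ with $k_i=j$, and define the unitriangular matrices
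\begin{align*}
A_h(z)&=1+\sum_{j\geq2}X_j\,\phi_j(z),\\
U_h(z)&=1+X_2\,\phi_1(z)+\half(X_3+X_2^2)\,\phi_2(z),\\
B_h(z)&=U_h(z+\half)\,A_h(z)\,U_h(z-\half)^{-1}\,.
\end{align*}
Products of the $A_h$ generate our series, and the factors $U_h$ cancel between $B_h(z+1)$ and $B_h(z)$. The matrix $U_h$ is chosen to remove the terms of order $z^{-2}$ and $z^{-3}$. Improving a product in this way by a truncated formal solution is a classical device in the theory of difference equations (cf.\ \cite{Bi}).

\begin{lem}\label{lem:B}
Uniformly for $|z|\geq1$, we have
\begin{enumerate}[(i)]
\item $B_h(z)=1+O(|z|^{-4})$ if $|h|\leq\half$ and $|\Re(hz)|\leq\half$,
\item $B_h(z)=B_0(z)+O(|h|^2|z|^{-2})$ if $|hz|<\half$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $j\geq2$. The functions $\Psi_1(u)-1/u$, $u^j\Psi_j(u)$ and $u^{j+1}\Psi_1(u)\Psi_j(u)$ are bounded on the strip $|\Re u|\leq\frac34$. Indeed, they have no poles there, and for $|\Im u|\to\infty$ the function $\Psi_1$ is bounded while $\Psi_j$ decays exponentially. A point $y$ on the segment $[z-\half,z+\half]$ satisfies $|\Re(hy)|\leq\frac34$ and $|y|\geq|z|/2$, so that
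\[
\phi_1(y)=O(1),\qquad\phi_j(y)=O(|z|^{-j}),\qquad\phi_1(y)\phi_j(y)=O(|z|^{-j-1})\,.
\]
On this segment we therefore have $U_h'=O(|z|^{-2})$ and $U_h'''=O(|z|^{-4})$. Moreover $U_h^{-1}$ is bounded, being a polynomial in the nilpotent matrix $U_h-1$. Now write
\begin{align*}
(B_h(z)-1)\,U_h(z-\half)
={}&\big[U_h(z+\half)-U_h(z-\half)-U_h'(z)\big]\\
&+\big[U_h(z+\half)-U_h(z)\big](A_h(z)-1)\\
&+\big[U_h'(z)+U_h(z)(A_h(z)-1)\big]\,.
\end{align*}
The first two lines on the right are $O(|z|^{-4})$ by Taylor's formula. In the third line, $U_h'=-X_2\phi_2-(X_3+X_2^2)\phi_3$ cancels the terms $X_2\phi_2+X_3\phi_3+X_2^2\phi_1\phi_2$ of $U_h(A_h-1)$. The remaining terms are constant multiples of $\phi_j$ with $j\geq4$, of $\phi_1\phi_j$ with $j\geq3$, and of $\phi_2\phi_j$ with $j\geq2$. All of these are $O(|z|^{-4})$.

(ii) Fix $z$. On the disc $|h|<1/(2|z|)$, the function $h\mapsto B_h(z)-B_0(z)$ is holomorphic, and it is $O(|z|^{-4})$ by (i). Being even, it vanishes to order at least two at $h=0$. By the Schwarz lemma it is $O(|z|^{-4}|hz|^2)$.
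\end{proof}

\subsection{Proof of Theorem~\ref{thm:estimate}}

Let $\tau$ lie in a compact subset of $\HH$, put $h=\tau_N$, and take $N$ so large that $N>\Re\tau$ and $|h|\leq\half$. Consider
\[
\mathbf g=\lim_{M\to\infty}A_h(M)\cdots A_h(1),\qquad
\mathbf G=\lim_{M\to\infty}\lim_{M'\to\infty}\prod_{\substack{\lambda\in\ZZ_M\tau+\ZZ_{M'}\\\lambda\succ0}}A_0(\lambda)\,.
\]
These limits exist by \eqref{eq:ghat} and \eqref{eq:def-G}. The $(0,r)$ entry of $\mathbf g$ is $(\hat g(w)|_k\gamma_N)(\tau)$, and for $i\leq j$ the $(i,j)$ entry of $\mathbf G$ is $G_{k_{i+1},\dots,k_j}(\tau)$.

We first express both matrices through $B$. Telescoping gives
\[
B_h(M)\cdots B_h(1)\,U_h(\half)=U_h(M+\half)\,A_h(M)\cdots A_h(1)\,.
\]
Since $h\in\HH$, we have $U_h(M+\half)\to1-\pi ihX_2$ by \eqref{eq:Psi}. As $B_h$ has period $1/h=N-\tau$, we may replace $B_h(m)$ by $B_h(\lambda_m)$, and Lemma~\ref{lem:fold} yields
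\begin{equation}\label{eq:prod-g}
(1-\pi ihX_2)\,\mathbf g=\Big(\prod_{\lambda\in\Lambda_N}B_h(\lambda)\Big)U_h(\half)\,.
\end{equation}
The product of the $B_0(\lambda)$ telescopes in the same way along each row of the lattice. Since $U_0(z)\to1$ as $z\to\infty$, the only boundary factor surviving the limit $M'\to\infty$ is the one next to $\lambda=1$. Hence
\begin{equation}\label{eq:prod-G}
\mathbf G=\Big(\prod_{\lambda\succ0}B_0(\lambda)\Big)U_0(\half)\,.
\end{equation}
Both products converge absolutely by Lemma~\ref{lem:B}~(i).

To compare them, extend the first product to all $\lambda\succ0$ by factors $1$. The set $\Lambda_N$ contains every $\lambda\succ0$ with $|\lambda|<R\coloneqq1/(2|h|)$. There are boundedly many $\lambda\succ0$ with $|\lambda|<1$. For these, $\lambda$ and $\lambda\pm\half$ stay away from $0$, so evenness in $h$ gives $B_h(\lambda)=B_0(\lambda)+O(|h|^2)$. Likewise $U_h(\half)=U_0(\half)+O(|h|^2)$. For the other points, we use Lemma~\ref{lem:B}~(ii) if $|\lambda|<R$ and Lemma~\ref{lem:B}~(i) if $|\lambda|\geq R$. The norms of the differences of corresponding factors thus have sum
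\[
\ll|h|^2+|h|^2\sum_{1\leq|\lambda|<R}|\lambda|^{-2}+\sum_{|\lambda|\geq R}|\lambda|^{-4}\ll\frac{\log N}{N^2}\,,
\]
where we used $|a\tau+b|\asymp|a|+|b|$ and $R\asymp N$. Since $\sum_{\lambda\succ0}\|B_0(\lambda)-1\|=O(1)$, we can apply \eqref{eq:Lipschitz} to \eqref{eq:prod-g} and \eqref{eq:prod-G} with $C$ independent of $N$ and $\tau$. This gives $(1-\pi ihX_2)\mathbf g=\mathbf G+O(N^{-2}\log N)$, and hence
\[
\mathbf g=\mathbf G+\pi ih\,X_2\mathbf G+O(N^{-2}\log N)\,.
\]
The $(0,r)$ entry of $X_2\mathbf G$ is $G_{k_2,\dots,k_r}$ if $k_1=2$ and zero otherwise, so it equals $-2G(\bar\delta w)$. Taking $(0,r)$ entries proves the theorem.\qed

\section{Proof of the closure under differentiation}\label{sec:closure}

In this section, we prove Proposition~\ref{prop:closure} without using the previous sections. We work in $\QQ[[q]]$, and all limits are $q$-adic. Two ideas are borrowed from the diamond sums of Hirose, Maesaka, Seki and Watanabe \cite{HMSW} and their $q$-analogues \cite{HMW}: to pair a summation variable $m$ with $n-m$, and to take differences in the upper bound $n$.

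\subsection{Truncated sums}

Put $t=(1+x)/(1-x)$ and $I=(t^2-1)\QQ[t]$. In this section, a prime denotes $x\,d/dx$. Since $t'=\half(t^2-1)$, we have $\QQ[t]'\subset I$. For $j\geq2$, the series $\sum_{d>0}d^{j-1}x^d=\half(x\,d/dx)^{j-1}t$ is an element of $I$ of degree $j$ in $t$, so these series form a basis of $I$.

We regard $f\in\QQ[t]$ as the sequence $(f(n))_{n\geq1}$ of its values at $x=q^n$, and write $t_n$ and $t_n'$ for $t(n)$ and $t'(n)$. Sequences are multiplied termwise, and $(\Sigma a)(n)=a(1)+\dots+a(n)$. For $\ff=(f_1,\dots,f_r)\in I^r$, let
\[
S_\ff(n)=\sum_{n\geq m_1\geq\dots\geq m_r\geq1}f_1(m_1)\cdots f_r(m_r)\,.
\]
Thus $S_\varnothing=1$ and $S_{f,\ff}=\Sigma(fS_\ff)$. As $I$ is closed under multiplication, equal summation variables can be merged. Consequently the $\QQ$-span of the $S_\ff$ is a ring, and it is unchanged if the inequalities between the $m_i$ are made strict. In particular, the limits $S_\ff(\infty)$ span $\qmzv$.

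Let $\cR$ be the ring of sequences spanned over $\qmzv$ by the $t^jS_\ff$ with $j\geq0$. Its ideal $\cJ=(t^2-1)\cR$ is spanned over $\qmzv$ by the $fS_\ff$ with $f\in I$. From the definitions and $t_n\to1$ we get
\begin{equation}\label{eq:RJ}
\Sigma\cJ\subset\cR,\qquad a(n)=O(q^n)\ \text{ for }a\in\cJ,\qquad a(\infty)\in\qmzv\ \text{ for }a\in\cR\,.
\end{equation}

\begin{lem}\label{lem:pf}
Let $f\in I$. Up to finite sums of terms $u(n)v(m)$, with $u,v\in I$ depending only on $f$, we have for $0<m<n$
\begin{align}
f(m)(t_{n-m}-t_n)&\equiv f(n)(t_{n-m}+t_m),\label{eq:pf1}\\
f(m)\,t'_{n-m}&\equiv f'(n)(t_{n-m}+t_m)+f(n)\,t'_{n-m}\,.\label{eq:pf2}
\end{align}
\end{lem}

\begin{proof}
The addition formula $t_{n-m}=(t_nt_m-1)/(t_m-t_n)$ gives
\[
t_{n-m}-t_n=\frac{t_n^2-1}{t_m-t_n},\qquad t_{n-m}+t_m=\frac{t_m^2-1}{t_m-t_n}\,.
\]
For $f=(t^2-1)p(t)$, the two sides of \eqref{eq:pf1} therefore differ by
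\[
(t_n^2-1)(t_m^2-1)\,\frac{p(t_m)-p(t_n)}{t_m-t_n}\,,
\]
which has the required form. This is an identity of rational functions in two independent variables $x=q^n$ and $y=q^m$. Applying $x\,\partial/\partial x$ and discarding $t_n'f(m)$ gives \eqref{eq:pf2}.
\end{proof}

We will multiply these congruences by $S_\ff(m)$ and sum over $0<m<n$. A discarded term $u(n)v(m)$ then contributes the sequence $u\,\Sigma(vS_\ff)-uvS_\ff$, which lies in $\cJ$.

Put $H_n=t_1+\dots+t_n$, with $H_0=0$, and define $\QQ[[q]]$-linear operators on sequences by
\begin{align*}
(Ka)(n)&=2H_n\,a(n)-\sum_{0<m<n}(t_{n-m}+t_m)\,a(m),\\
(La)(n)&=\sum_{0<m\leq n}(H_n-H_{n-m}+H_m)\,a(m),\\
(Ta)(n)&=\sum_{0<m<n}t'_{n-m}\,a(m)\,.
\end{align*}
We also put
\[
\widetilde S_\ff(n)=\sum_{n\geq m_1\geq\dots\geq m_r\geq1}\ \sum_{i=1}^rH_{m_i}f_i'(m_i)\prod_{j\neq i}f_j(m_j)\,.
\]
With $m_i$ in place of $H_{m_i}$, this would be $q\frac{d}{dq}S_\ff(n)$.

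\begin{lem}\label{lem:inductions}
For all $\ff\in I^r$ with $r\geq0$, the following hold.
\begin{enumerate}[(i)]
\item We have $KS_\ff\in\cR$, and $L(fS_\ff)\in\cR$ for all $f\in I$. Hence $L\cJ\subset\cR$.
\item We have $TS_\ff-2\widetilde S_\ff\in\cR$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) With $(La)(0)=0$, we have
\[
(La)(n)-(La)(n-1)=2H_n\,a(n)-\sum_{0<m<n}(t_{n-m}-t_n)\,a(m)\,.
\]
For $a=fS_\ff$, this sequence is congruent to $fKS_\ff$ modulo $\cJ$ by \eqref{eq:pf1}. So $KS_\ff\in\cR$ implies $L(fS_\ff)\in\Sigma\cJ\subset\cR$. Next, exchanging the order of summation and using
\[
\sum_{l\leq m<n}(t_{n-m}+t_m)=H_{n-l}+(H_n-t_n)-(H_l-t_l)\qquad(1\leq l\leq n)\,,
\]
we find $K\Sigma a=La+t\,\Sigma a-\Sigma(ta)$ for every sequence $a$. So $L(fS_\ff)\in\cR$ implies $KS_{f,\ff}\in\cR$. Since $K1=2t\in\cR$, both claims follow by induction on $r$.

(ii) For $r=0$ we have $T1=\Sigma t'-t'\in\cR$ and $\widetilde S_\varnothing=0$. Assume the claim for $\ff$, and let $f\in I$. By \eqref{eq:pf2}, part (i) and the induction hypothesis,
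\[
T(fS_\ff)\equiv f'\,(2HS_\ff-KS_\ff)+f\,TS_\ff\equiv2\big(Hf'S_\ff+f\widetilde S_\ff\big)\pmod{\cJ}\,.
\]
Now apply $\Sigma$, which commutes with $T$ because both are convolution operators. The left-hand side becomes $TS_{f,\ff}$ and the right-hand side becomes $2\widetilde S_{f,\ff}$. Their difference lies in $\Sigma\cJ\subset\cR$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:closure}}

Fix $\ff\in I^r$. Define $C_1=1$ and $C_{i+1}(m)=\sum_{l\geq m}f_i(l)C_i(l)$. If $C_i\in\cR$, then $b=f_iC_i$ lies in $\cJ$, and $C_{i+1}=(\Sigma b)(\infty)-\Sigma b+b$ lies in $\cR$ by \eqref{eq:RJ}. Hence
\[
a\coloneqq\sum_{i=1}^rC_i\,f_i'\,S_{f_{i+1},\dots,f_r}\in\cJ\,.
\]
Sorting the terms by the value $m$ of the variable in the differentiated factor, we have
\[
q\frac{d}{dq}S_\ff(\infty)=\sum_{m\geq1}m\,a(m),\qquad\widetilde S_\ff(\infty)=\sum_{m\geq1}H_m\,a(m)\,.
\]
Since $H_n-H_{n-m}=m+O(q^{n-m+1})$ and $a(m)=O(q^m)$, the sum of these two series is $(La)(\infty)$. It lies in $\qmzv$ by Lemma~\ref{lem:inductions}~(i) and \eqref{eq:RJ}.

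Similarly, $t'_{n-m}=O(q^{n-m})$ and $S_\ff(m)=S_\ff(\infty)+O(q^{m+1})$ give
\[
(TS_\ff)(\infty)=S_\ff(\infty)\sum_{m\geq1}t_m'\in\qmzv\,.
\]
So $\widetilde S_\ff(\infty)\in\qmzv$ by Lemma~\ref{lem:inductions}~(ii). Subtracting, we obtain $q\frac{d}{dq}S_\ff(\infty)\in\qmzv$. As the $S_\ff(\infty)$ span $\qmzv$, the proposition follows.\qed

\end{document}
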